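\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\ZZ{{\mathbb Z}}
\def\L{\mathrel{\mathcal L}}
\def\R{\mathrel{\mathcal R}}
\def\D{\mathrel{\mathcal D}}
\def\J{\mathrel{\mathcal J}}
\def\HH{{\mathcal H}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}

\begin{document}

\title{Local embeddability of completely regular semigroups and local wrapping of stable semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a completely regular semigroup which is locally embeddable into finite semigroups need not be locally embeddable into finite completely regular ones, answering a question of Kudryavtsev. Among the varieties in which membership depends only on the subsemigroup generated by the idempotents, this failure is absent exactly when every monoid in the variety is a regular orthogroup. It is also absent for bands of groups. In addition, we prove that every stable semigroup with finite $\HH$-classes, and so every $\J$-trivial semigroup, is locally wrapped by finite semigroups.

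\medskip
\noindent completely regular semigroups, local embeddability into finite, orthogroups, $\J$-trivial semigroups
\end{abstract}

\section*{Introduction}

When an infinite algebra is approximated by finite ones, it is natural to want the approximations to share its structure. For residual finiteness within a variety this comes for free, since identities pass to quotients. For approximations which copy only a finite part of the multiplication table it does not, because nothing controls the products outside that part.

Local embeddability into finite structures (LEF) is an approximation of the second kind. It goes back to Evans \cite{Ev}, was developed for groups by Vershik and Gordon \cite{GV}, and has been studied for semigroups by Kudryavtsev \cite{K23,K24,K25}. He proved that an LEF semigroup which is a group, inverse, completely simple or Clifford can be approximated by finite semigroups of the same kind, and that this is false for $\J$-trivial semigroups. The case of completely regular semigroups was left open in \cite{K25}. The same paper separates LEF from the weaker property of being locally wrapped by finite semigroups (LWF) by means of two particular $\J$-trivial semigroups.

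We continue both lines of \cite{K25}. Section 1 collects the definitions and the classical facts we need. Section 2 extends the positive results for completely simple and Clifford semigroups to two larger classes, and then gives two counterexamples to the open question. One has just two $\D$-classes, the least possible number, and the other is an orthogroup with abelian subgroups. Together these results locate the exact boundary among all varieties determined by their idempotent-generated members (Theorem \ref{thm_main}). Section 3 shows that every stable semigroup with finite $\HH$-classes is LWF (Theorem \ref{thm_lwf}), so the two examples of \cite{K25} are instances of a general fact.

\section{Preliminaries}

We start with the two approximation properties, in the terminology of \cite{K24,K25}. Maps are usually written on the right.

\begin{definition}
An {\em approximating pair} for a finite subset $H$ of a semigroup $S$ is a finite semigroup $F$ with an injection $f:H\to F$ such that $(xy)f=(xf)(yf)$ whenever $x,y,xy\in H$. The semigroup $S$ is {\em LEF} if every finite subset has an approximating pair. If $F$ can always be taken in a class $\mathcal K$, then $S$ is {\em locally embeddable into finite members of} $\mathcal K$.
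\end{definition}

\begin{definition}
A semigroup $S$ is {\em LWF} if for every finite $H\subseteq S$ there are a finite semigroup $D$ and a map $d:D\to S$ such that $H\subseteq Dd$ and $(xy)d=(xd)(yd)$ whenever $xd,yd\in H$. If $D$ can always be taken in $\mathcal K$, then $S$ is {\em locally wrapped by finite members of} $\mathcal K$.
\end{definition}

Suppose that finitely many equations between products of elements hold in $S$, and let $K$ consist of all their factors and partial products. Then the images under any approximating pair for $K$ satisfy the same equations. We will specify finite sets in this way, by listing equations.

For a finite set $Q$, the wreath product $S\wr Q$ consists of the pairs $(c,\phi)$ of maps $c:Q\to S$ and $\phi:Q\to Q$, with $(c,\phi)(c',\phi')=(q\mapsto (qc)(q\phi c'),\phi\phi')$. If a semigroup $T$ acts on $Q$ and $c:Q\times T\to S$ is a {\em cocycle}, that is $c(q,st)=c(q,s)c(qs,t)$, then $t\mapsto(c(\cdot,t),q\mapsto qt)$ is a homomorphism $T\to S\wr Q$. The {\em reduced product} of semigroups $F_m$ is $\prod_m F_m$ with two sequences identified when they agree for all large $m$.

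\begin{lemma}\label{lem_closure}
Being LEF is preserved by subsemigroups, finite direct products, adjoining a zero and passing from $S$ to $S\wr Q$. A reduced product of finite semigroups is LEF.
\end{lemma}
\begin{proof}
The first three claims are immediate (see \cite{K23}). For a finite subset of $S\wr Q$, take an approximating pair $(F,f)$ for the set of its coordinates and their pairwise products, and apply $f$ coordinatewise to land in $F\wr Q$. For a finite subset of a reduced product, fix representing sequences. The required equations hold at all indices $m\ge m_0$. For each two distinct elements choose an index $m\ge m_0$ at which they differ, and project onto the chosen indices.
\end{proof}

A semigroup is {\em completely regular} if it is a union of groups. We write $G_e$ for the maximal subgroup at an idempotent $e$, $s^0$ for the identity of the maximal subgroup containing $s$, and $E(S)$ for the set of idempotents. Varieties of completely regular semigroups are taken with inversion as an extra operation. A {\em local submonoid} is a subsemigroup $eSe$ with $e\in E(S)$.

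A completely regular semigroup $S$ is a {\em band of groups} if $\HH$ is a congruence, and an {\em orthogroup} if $E(S)$ is a band. A band is {\em regular} if both $\L$ and $\R$ are congruences on it, {\em left regular} if $\D$ and $\L$ coincide, and {\em left normal} if it satisfies $xyz=xzy$. A {\em regular orthogroup} is one whose band is regular.

We use the following standard facts about a completely regular semigroup $S$ (see \cite{PR}).
\begin{itemize}
\item The relation $\D$ coincides with $\J$ and is a congruence with completely simple classes, and $S/{\D}$ is a semilattice. We call the image $|s|$ of $s$ in this semilattice its {\em type}. If $|t|\ge|s|$, then $st\R s\L ts$.
\item If $e$ is an idempotent and $|s|\ge|e|$, then $ese\in G_e$. The map $s\mapsto ese$ is injective on each $\HH$-class of type $|e|$.
\item The relations $\L$ and $\R$ on a completely regular subsemigroup are the restrictions of those on $S$.
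\item $S$ is an orthogroup if and only if its $\D$-classes are rectangular groups. In particular, if $\D$ and $\L$ coincide, then $S$ is an orthogroup with a left regular band.
\item An orthogroup with a left normal band is a band of groups. If $S$ is both an orthogroup and a band of groups, then $E(S)\cong S/\HH$.
\item The subsemigroup generated by $E(S)$, called the {\em core} of $S$, is completely regular. Finitely generated bands are finite.
\end{itemize}

The next statement is part of the known description of varieties of bands and band monoids \cite{GP,Wis}. We include a proof in order to have it in this form.

\begin{proposition}\label{prop_bands}
Let $\W$ be the variety generated by a band $B$.
\begin{enumerate}[(a)]
\item If $B$ is left regular but not left normal, then $\W$ contains all left regular bands.
\item If $\R$ is not a congruence on $B$, then $\W$ contains every band whose local submonoids are left regular.
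\item If $\R$ is not a congruence on $B$ and $B$ is a monoid, then $\W$ contains every band on which $\L$ is a congruence.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) If $xyz\ne xzy$, then $\{x,xyz,xzy\}$ is a two-element left zero semigroup with an identity adjoined. Hence the two sides of any identity of $B$ have the same letters, first occurring in the same order. Such identities hold in all left regular bands.

(b), (c) Choose $e\R e'$ and $z$ such that $ez$ and $e'z$ are not $\R$-related. Replacing $z$ by $zez$, we may assume $|z|<|e|$. Then $z$, $ez$, $e'z$ lie in three different $\R$-classes. Let $u=v$ be an identity of $B$. Its sides have the same letters. Write $u_x$ for the prefix of $u$ before the first occurrence of a letter $x$.

Substituting $z$ for one letter, $e'z$ for another and $e$ for the rest shows that the first occurrences in $u$ and $v$ come in the same order. Substituting $e$ or $e'$ for every letter shows that $u$ and $v$ end in the same letter. Doing the same with $x\mapsto z$ shows that $u_x$ and $v_x$ end in the same letter or are both empty. In case (c) we may also substitute $1$, so the last occurrences come in the same order in $u$ and $v$, and likewise in $u_x$ and $v_x$.

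Let $A$ be a band as in the conclusion. These conditions give $u\L v$ in $A$, and $u_x\L v_x$ for non-empty $u_x$. Indeed, in (b) we multiply both words on the left by their last letter and pass to its local submonoid, and in (c) the band $A/{\L}$ satisfies $xyx=yx$. If $y$ is the letter which first occurs last in $u_x$, then $u_x\R u_yy$ and $v_x\R v_yy$. By induction $u_x=v_x$ in $A$ for all $x$, and in the same way $u=v$.
\end{proof}

\section{LEF and completely regular semigroups}

We first give the positive results. They rest on the observation that, when there are only finitely many $\L$-classes, complete regularity is enforced by finitely many equations.

\begin{lemma}\label{lem_rigid}
Let $T$ be a completely regular semigroup with finitely many $\L$-classes, and let $H\subseteq T$ be finite. There is a finite set $K\supseteq H$ such that, for every approximating pair $(F,f)$ for $K$, the subsemigroup $F_H$ generated by $Hf$ has the following properties.
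\begin{enumerate}[(a)]
\item $F_H$ is completely regular.
\item Words over $H$ with $\L$-related values in $T$ have $\L$-related values in $F_H$.
\item If $T$ is an orthogroup, then so is $F_H$.
\end{enumerate}
\end{lemma}
\begin{proof}
The semigroup $T$ acts on the right on the set $Q$ of its $\L$-classes. Choose an idempotent $r_q$ in each $q\in Q$. The conclusions pass from $H$ to its subsets, so we may assume that $H$ contains every $r_q$. For a word $w$ over $H$, let $q(w)$ be the $\L$-class of its value in $T$. Let $K$ account for the equations
\[
x\,r_{q(x)}=x,\qquad r_qx\,r_{qx}=r_qx\qquad(x\in H,\ q\in Q),
\]
and, whenever $|x|\ge|r_q|$, for one equation $y\,r_qx=r_{qx}$ with $y\in T$. If $T$ is an orthogroup, add the equations
\begin{equation}\label{eq_orth}
r_q\,e\,x\,e=r_q\,x\,e\qquad(e=r_{q'},\ |r_q|=|e|\le|x|),
\end{equation}
which hold because $r_q$, $e$ and $xe$ lie in one rectangular group.

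Write $\bar w$ for the value of $w$ in $F$. Induction on the length of $w$ gives
\[
\bar w=\bar w\,\bar r_{q(w)},\qquad\text{and}\qquad \bar r_q\bar w\L\bar r_{qw}\ \text{ if }|w|\ge|r_q|.
\]
Take $q=q(w)$. Then $qw=q$, so $\bar r_q\L\bar r_q\bar w\le_{\mathcal L}\bar w\le_{\mathcal L}\bar r_q$. Thus $\bar w\L\bar r_{q(w)}$ in $F$ for every $w$. In particular $\bar w^2\L\bar w$, and since $F$ is finite, $\bar w$ lies in a subgroup. This proves (a) and (b).

For (c), let $\bar u$ and $\bar v$ be idempotents and put $e=r_{q(uv)}$, so that $\bar u\bar v\L\bar e$. For words $w$ of type at least $|e|$, put $\psi(w)=\bar e\bar w\bar e$. This element lies in $G_{\bar e}$ by (b). If $x$ is a letter with $|x|\ge|e|$ and $q=q(ew)$, then (\ref{eq_orth}) gives
\[
\psi(w)\psi(x)=\bar e\bar w\,\bar r_q\,\bar e\bar x\bar e=\bar e\bar w\,\bar r_q\,\bar x\bar e=\psi(wx).
\]
So $\psi$ is multiplicative. Hence $\psi(u)=\psi(v)=\bar e$ and $\psi(uv)=\psi(uvuv)$. As $\bar u\bar v$ and its square lie in one $\HH$-class of the $\D$-class of $\bar e$, they are equal.
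\end{proof}

The following proposition contains the results of \cite{K25} on completely simple and Clifford semigroups, which are the cases where $S/\HH$ is a rectangular band or a semilattice. It is a local analogue of a theorem of Golubov \cite{Gol} on residual finiteness, and its proof uses the classical Sch\"utzenberger representation.

\begin{proposition}\label{prop_crypt}
For a band of groups $S$ the following are equivalent.
\begin{enumerate}[(i)]
\item $S$ is LEF.
\item Every maximal subgroup of $S$ is LEF.
\item $S$ is locally embeddable into finite bands of groups $F$ such that $F/\HH$ embeds in $S/\HH$.
\end{enumerate}
If $S$ is an orthogroup, the semigroups $F$ in (iii) can be taken to be orthogroups.
\end{proposition}
\begin{proof}
Only (ii)$\Rightarrow$(iii) needs proof. Let $T$ be generated by a finite set $H\subseteq S$ under products and inversion. Then $B=T/\HH$ is a finite subband of $S/\HH$.

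Fix an idempotent $e\in T$. Let $Q_e$ be the set of $\L$-classes of type $|e|$, and let $r_q$ be the idempotent in $q\in Q_e$ which is $\R$-related to $e$. The elements $t$ with $|t|\ge|e|$ act on $Q_e$, and $c(q,t)=r_qte\in G_e$ is a cocycle, since
\[
r_qse\cdot r_{qs}te=r_qs\,r_{qs}\,te=r_qste.
\]
Sending all other elements to zero, we obtain a homomorphism $T\to(G_e\wr Q_e)^0$. It records $ete$, so it is injective on each $\HH$-class of type $|e|$. Therefore $T$ embeds in the finite product $B\times\prod_e(G_e\wr Q_e)^0$, and is LEF by Lemma \ref{lem_closure}.

Choose $K$ as in Lemma \ref{lem_rigid} and its dual, and take an approximating pair $(F,f)$ for $K$. Replace $F$ by $F\times B$, using the natural map in the second coordinate. By part (b) and its dual, the fibres of the projection $F_H\to B$ lie in $\HH$-classes. Each $\HH$-class lies in a fibre because $B$ is a band. So $F_H$ is a band of groups and $F_H/\HH$ embeds in $B$. The last claim follows from part (c).
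\end{proof}

To treat semigroups with infinitely many $\L$-classes and $\R$-classes, we separate left and right multiplication. On a completely regular semigroup $T$ define
\[
s\lambda=t\lambda\iff |s|=|t|\ \text{ and }\ sz=tz\ \text{ for all $z$ with }|z|\le|s|,
\]
and define $\rho$ dually. Both are congruences. If $s\lambda=t\lambda$ and $s\rho=t\rho$, then $s=ts^0$ and $t=t^0s$, so $s=t^0ss^0=t$. Thus $T$ embeds in $T/\lambda\times T/\rho$. Although LEF does not pass to quotients in general, it passes to the ones we need.

\begin{lemma}\label{lem_quot}
If $T$ is an LEF completely regular semigroup and $T/\lambda$ has finitely many $\L$-classes, then $T/\lambda$ is LEF.
\end{lemma}
\begin{proof}
Let $Q$ consist of the $\L$-classes of $T/\lambda$ and an extra symbol $1$. Then $T$ acts on $Q$, where $1t$ is the class of $t\lambda$. For each class $q$ choose $e_q\in E(T)$ with $e_q\lambda\in q$, and put $e_1=1\in T^1$. Note that $(te_q)\lambda=t\lambda$ whenever $t\lambda\in q$.

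Put $c(q,t)=e_qte_{qt}\in T$. The elements $e_qse_{qs}$ and $e_qs$ are $\lambda$-related, and $|te_{qst}|\le|e_qs|$. Hence
\[
c(q,s)c(qs,t)=(e_qse_{qs})(te_{qst})=(e_qs)(te_{qst})=c(q,st),
\]
and we obtain a homomorphism $T\to T\wr Q$. If $s\lambda=t\lambda$, then $s$ and $t$ act equally on $Q$ and $se_{qs}=te_{qs}$ for all $q$, so they have the same image. Conversely, the image of $t$ determines $t\lambda=c(1,t)\lambda$. So $T/\lambda$ embeds in $T\wr Q$, and Lemma \ref{lem_closure} applies.
\end{proof}

\begin{definition}
We call a completely regular semigroup {\em tame} if all its local submonoids are regular orthogroups.
\end{definition}

Completely simple semigroups, Clifford semigroups and regular orthogroups are tame.

\begin{proposition}\label{prop_tame}
A tame LEF semigroup $S$ is locally embeddable into finite tame semigroups. If $S$ is an orthogroup, these can be taken to be orthogroups whose bands lie in the variety $\W$ generated by $E(S)$.
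\end{proposition}
\begin{proof}
We begin with an observation. In an orthogroup on whose band $\R$ is a congruence,
\begin{equation}\label{eq_R}
ez=e'z\quad\text{for all idempotents $e\R e'$ and all $z$ with }|z|\le|e|.
\end{equation}
Indeed, $ez^0$ and $e'z^0$ are $\R$-related idempotents which are both $\L$-related to $z^0$, so they are equal.

Let $T$ be generated by a finite set $H\subseteq S$ under products and inversion, and put $U=T/\lambda$. The semigroups $T$ and $U$ have the same finite semilattice of types $Y$. We claim that $U$ satisfies
\begin{equation}\label{eq_dagger}
st\D s't\ \Longrightarrow\ st\L s't.
\end{equation}
Lift $s,s',t$ to $T$, put $g=t^0$, and choose $\R$-related idempotents $e\L st$ and $e'\L s't$. Then $eg=e$ and $e'g=e'$, so $ge$ and $ge'$ are $\R$-related idempotents of $gTg$. If $|z|\le|e|$, then (\ref{eq_R}), applied in $gTg$ to $gzg$, gives $gezg=ge'zg$. Multiplying on the left by $e$ yields $ezg=e'zg$. Since $zg\R z$, we get $ez=e'z$. Thus $e\lambda=e'\lambda$, which proves (\ref{eq_dagger}).

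Every $s\in T$ satisfies $s=sx^0$ for some $x\in H$. So by (\ref{eq_dagger}), $U$ has at most $|Y||H|$ $\L$-classes, and it is LEF by Lemma \ref{lem_quot}. Apply Lemma \ref{lem_rigid} to $H\lambda\subseteq U$, with an approximating pair which records the type in an extra coordinate $Y$, and call the resulting completely regular semigroup $F_1$. Words with $\D$-related values in $F_1$ have the same type in $U$. Hence, by Lemma \ref{lem_rigid}(b), $F_1$ inherits (\ref{eq_dagger}). It follows that $\D$ and $\L$ coincide in every local submonoid of $F_1$, so $F_1$ is tame.

Now let $S$ be an orthogroup. Then $U$ and $F_1$ are orthogroups and $E(U)\in\W$. There are three cases.

Case 1. $\R$ is not a congruence on $E(T)$. The local submonoids of $E(F_1)$ are left regular, so $E(F_1)\in\W$ by Proposition \ref{prop_bands}(b).

Case 2. $\R$ is a congruence on $E(T)$ and $E(U)$ is not left normal. By (\ref{eq_R}), $\D$ and $\L$ coincide in $U$, and so also in $F_1$. Both $E(U)$ and $E(F_1)$ are left regular, and $E(F_1)\in\W$ by Proposition \ref{prop_bands}(a).

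Case 3. $E(U)$ is left normal. Then $U$ is a band of groups. We take $F_1$ from Proposition \ref{prop_crypt} instead. It is an orthogroup whose band embeds in $E(U)$, so it is tame and $E(F_1)\in\W$.

Dually, $H\rho$ is approximated in a semigroup $F_2$ with the same properties. Since $T$ embeds in $T/\lambda\times T/\rho$, the product $F_1\times F_2$ approximates $H$.
\end{proof}

We turn to the counterexamples. The first uses two elements of a group which are not conjugate, but are forced to become conjugate in finite approximations. The forcing comes from the classical remark that an element of a finite group which is conjugate to its square has odd order.

\begin{proposition}\label{prop_two}
For every prime $p$ there is a finitely generated completely regular monoid $S_p$ which is LEF but not locally embeddable into finite completely regular semigroups. It is the union of its group of units and a Rees matrix semigroup over $\ZZ_p$.
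\end{proposition}
\begin{proof}
We first construct the group of units. Let $A$ be the group of maps $x\mapsto2^kx+r$ of $\ZZ[1/2]$, generated by $h:x\mapsto x+1$ and $t:x\mapsto2x$. Let $\Gamma=A\times\langle a\rangle$, with $a$ of infinite order. It acts on the disjoint union $\Omega$ of the sets of right cosets of $\langle h^2a\rangle$ and of $\langle a\rangle$. Put $G=(\bigoplus_\Omega\ZZ_p)\rtimes\Gamma$, and let $u$ and $v$ generate the summands at the cosets $\langle h^2a\rangle$ and $\langle a\rangle$. Writing $x^g=g^{-1}xg$, we have
\begin{equation}\label{eq_G}
h^t=h^2,\quad ha=ah,\quad u^{h^2a}=u,\quad v^a=v.
\end{equation}
The elements $\sigma=uv$ and $\tau=u^hv$ have order $p$. No non-trivial power of $\sigma$ is conjugate to a power of $\tau$. Otherwise, comparing supports, some $\gamma\in\langle a\rangle$ would satisfy $\langle h^2a\rangle\gamma=\langle h^2a\rangle h$, which is impossible since the exponent of $h$ is odd.

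The group $G$ is residually finite. For odd $N$, reduce the affine maps and the exponent of $a$ modulo $N$, and push the summands forward to the corresponding coset spaces. This gives a homomorphism to a finite group. The element $(x\mapsto2^kx+r,\,a^n)$ lies in $\langle h^2a\rangle$ if and only if $2^k=1$ and $r=2n$. For large $N$ these equations follow from the same congruences modulo $N$. The same holds for membership in $\langle a\rangle$ and in the trivial subgroup. So any finite subset of $G$ is mapped injectively for all large odd $N$.

Each double coset $\langle\sigma\rangle g\langle\tau\rangle$ has $p^2$ elements. Hence there is a map $\kappa:G\to\langle\tau\rangle$ with
\[
\kappa(1)=1,\qquad\kappa(\sigma g)=\kappa(g),\qquad\kappa(g\tau)=\kappa(g)\tau.
\]
Let $M$ be the set of pairs $[g,g']=(g,\langle\sigma\rangle g')$ with $g,g'\in G$. Extend the product of $G$ to $S_p=G\cup M$ by
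\[
x[g,g']=[xg,g'],\qquad[g,g']x=[g,g'x],\qquad[g,g'][k,k']=[g\,\kappa(g'k),k'].
\]
Both bracketings of $[g,g'][k,k'][l,l']$ give $[g\,\kappa(g'k)\kappa(k'l),l']$, and the other cases of associativity are immediate. Choosing representatives of the cosets $g\langle\tau\rangle$ identifies $M$ with a Rees matrix semigroup over $\langle\tau\rangle$. The monoid $S_p$ is generated by $G$ and the idempotent $e=[1,1]$, and
\begin{equation}\label{eq_e}
e^2=1e=e\sigma=e,\qquad e\tau e=\tau e\ne e.
\end{equation}

To see that $S_p$ is LEF, let $Z\subseteq G$ be a finite set containing $1$, and let $H$ consist of $Z$ and all $[g,g']$ with $g,g'\in Z$. Choose a finite quotient $\bar G$ in which $\langle\sigma\rangle Z^2\langle\tau\rangle$ is mapped injectively, and transport $\kappa$ to the image of this set. Repeat the construction with $\bar G$, adjoining a zero to serve as the product whenever $\kappa$ is undefined. The result is associative, because the domain of $\kappa$ is a union of double cosets. The natural map from $H$ to this finite semigroup is injective and preserves products.

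Finally, suppose that a finite completely regular semigroup $F$ approximates a finite set accounting for (\ref{eq_G}), (\ref{eq_e}), the definitions of $\sigma$ and $\tau$, and the equations making $h,t,a,u,v$ invertible with respect to $1$. We compute in $F$, keeping the same letters. The element $h$ has odd order, so $h^{2n}=h$ for some $n\ge1$. Then $(h^2a)^n=ha^n$ commutes with $u$, and so $\tau^{a^n}=u^{ha^n}v=\sigma$. For $g=a^{-n}$ this says $\sigma g=g\tau$, whence
\[
ege=e\sigma ge=eg\tau e=(ege)(\tau e).
\]
Since $|g|=|1|\ge|e|$, the element $ege$ lies in $G_e$. Cancelling it gives $e=e\tau e=\tau e$, contrary to injectivity.
\end{proof}

The second example shows that neither sandwich matrices nor non-abelian subgroups are needed.

\begin{proposition}\label{prop_orth}
There is a finitely generated orthogroup $O$ which is LEF but not locally embeddable into finite completely regular semigroups. Its maximal subgroups are abelian, and $\R$ is a congruence on $E(O)$.
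\end{proposition}
\begin{proof}
For $m\ge3$ put $N=2^m-1$, and let $\Pi\subseteq\ZZ_N$ be the set of powers of $2$. Define transformations of $\Omega_m=(\ZZ_N\times\{0,1,2\})\cup\{*\}$ as follows, where points not mentioned are fixed:
\begin{align*}
a&:(x,i)\mapsto(x+1,i)\ \ (i=1,2), & b&:(x,0)\mapsto(x+1,0),\\
y_1&:(x,0)\mapsto(x,1), & y_2&:(x,0)\mapsto(2x,1),\\
y_3&:(x,0)\mapsto(4x+3,1), & y_4&:(x,0)\mapsto(x,2).
\end{align*}
Let $c$ be the constant map with value $(0,0)$. Let $e$ send $(x,1)$ to $(0,2)$ if $x\notin\Pi$, send $(x,2)$ to $(0,2)$ if $4x+3\notin\Pi$, and send every other point to $*$. Let $O$ be the subsemigroup generated by $a^{\pm1},b^{\pm1},y_1,\ldots,y_4,e,c$ in the reduced product of the full transformation monoids of the sets $\Omega_m$. It is LEF by Lemma \ref{lem_closure}.

Split $O$ into the group $G=\langle a,b\rangle\cong\ZZ^2$, the set $Y$ of products involving some $y_i$ but neither $e$ nor $c$, the set $M$ of products involving $e$ but not $c$, and the set $C$ of products involving $c$.

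An element $y\in Y$ maps $\Omega_m$ onto the complement of $\ZZ_N\times\{0\}$ and acts there as $a^{n(y)}$, where $n(y)$ is the exponent sum of $a$. Thus $yy'=ya^{n(y')}$, and $Y$ is the direct product of a left zero semigroup and $\ZZ$.

For a fixed integer $n$ and large $m$ we have $4n+3\notin\Pi$. Indeed, if $4n+3$ is positive it is not a power of $2$, and if it is negative its residue exceeds $2^{m-1}$. So $e$ sends $(n,2)$ to $(0,2)$ for large $m$. Consequently any fixed product $s$ of generators other than $c$ fixes $*$ and sends $(0,2)$ to some $(n,2)$, with $n$ independent of large $m$. Hence $ese=e$, and $M$ is a rectangular band. The set $C$ consists of constant maps, so it is a right zero semigroup.

The four sets are disjoint, as their elements have ranks $3N+1$, $2N+1$, $2$ and $1$ for large $m$. So $O$ is a chain $G>Y>M>C$ of rectangular groups, and thus an orthogroup with abelian subgroups. Distinct $\R$-related idempotents $s,s'$ lie in $M$ or in $C$. For an idempotent $w$, either $w\in C$ and $sw=w=s'w$, or $sw\R s\R s'\R s'w$. Thus $\R$ is a congruence on $E(O)$.

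Let $d$, $d'$ and $z$ be the constant maps with values $(0,1)$, $(0,2)$ and $*$, and put $(j_1,j_2,j_3,j_4)=(1,2,4,1)$. Using $2\Pi=\Pi$, we check directly that
\begin{gather*}
ab=ba,\qquad ca=c,\qquad ba^{j_i}y_i=y_ia^{j_i},\qquad y_1e=y_2e,\qquad y_3e=y_4e,\\
cy_1=cy_2=d,\qquad cy_3=da^3,\qquad cy_4=d',\\
dae=za=ze=z,\qquad d'e=d',\qquad eae=e^2=e.
\end{gather*}
We claim that these equations imply $d'=z$ in any finite completely regular semigroup. As $d'\neq z$ in $O$, this will finish the proof.

For $n\ge1$ we have $cb^ny_i=c(ba^{j_i})^ny_i=cy_ia^{j_in}$. Multiplying by $e$ gives
\[
da^ne=da^{2n}e,\qquad da^{4n+3}e=d'a^ne.
\]
Choose $r\geq 1$ with $a^{r+1}=a$. Replacing $r$ by $3r$, we can write $r=2^k(2n+1)$ with $n\ge1$. Since $2^k(4n+3)=2^k+2r$,
\[
d'a^ne=da^{4n+3}e=da^{2^k(4n+3)}e=da^{2^k}e=dae=z.
\]
So $g=ea^ne$ satisfies $d'g=z=zg$. From $eae=e$ we get $|a|\ge|e|$, so $g\in G_e$. Multiplying by $g^{-1}$ gives $d'=d'e=ze=z$.
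\end{proof}

It remains to show that the positive and negative results meet.

\begin{definition}
A variety $\V$ of completely regular semigroups is {\em core-determined} if it contains every completely regular semigroup whose core lies in $\V$.
\end{definition}

Groups, Clifford semigroups, completely simple semigroups, tame semigroups and all completely regular semigroups form core-determined varieties. So do the orthogroups whose bands lie in any prescribed variety of bands.

\begin{theorem}\label{thm_main}
For a core-determined variety $\V$ the following are equivalent.
\begin{enumerate}[(i)]
\item Every LEF member of $\V$ is locally embeddable into finite completely regular semigroups.
\item Every monoid in $\V$ is a regular orthogroup.
\end{enumerate}
If $\V$ consists of orthogroups, they are also equivalent to the following.
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item Every LEF member of $\V$ is locally embeddable into finite members of $\V$.
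\end{enumerate}
\end{theorem}
\begin{proof}
If (ii) holds, all members of $\V$ are tame, so Proposition \ref{prop_tame} gives (i). For orthogroups it gives approximations whose cores lie in $\V$, which proves (iii). Clearly (iii) implies (i). Suppose now that $\V$ contains a monoid $A$ which is not a regular orthogroup. We show that (i) fails.

Case 1. $A$ is an orthogroup. Then $E(A)\in\V$ is a monoid on which $\L$ or $\R$ is not a congruence. By Proposition \ref{prop_bands}(c) and its dual, $\V$ contains $E(O)$ or its dual. Hence it contains $O$ or its dual, and Proposition \ref{prop_orth} applies.

Case 2. $A$ is not an orthogroup. Some $\D$-class, necessarily not the group of units, is not a rectangular group. After its sandwich matrix is normalised, it contains a $2\times2$ Rees matrix subsemigroup over a cyclic group $\langle g\rangle\neq1$, with sandwich entries $1,1,1,g$. For some prime $p$ this maps onto the semigroup $N_p$ over the additive group $\ZZ_p$ with indices $0,1$ and sandwich entries $P_{\mu j}=\mu j$. Thus $N_p^1\in\V$.

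Let $M$ be the minimal ideal of $S_p$, written as a Rees matrix semigroup over $\ZZ_p$ with a non-zero sandwich matrix. Let $M'$ have the same index sets, with the sandwich entries replaced by a basis of a vector space over $\ZZ_p$. Then $M$ is a quotient of $M'$. For each position $(\nu,i)$ of the matrix, the map
\[
(j,w,\mu)\mapsto(\delta_{ij},\,w_{\nu i},\,\delta_{\nu\mu})
\]
is a homomorphism $M'\to N_p$, and these maps separate points. Adjoining identities, we find that $M^1\in\V$. The core of $S_p$ lies in $M^1$, so $S_p\in\V$, and Proposition \ref{prop_two} applies.
\end{proof}

\begin{remark}
Theorem \ref{thm_main} does not classify all varieties. Some hypothesis on $\V$ is needed, since bands of groups satisfy (i) and (iii) by Proposition \ref{prop_crypt} but do not satisfy (ii). We also leave (iii) undecided for general non-orthodox varieties satisfying (ii), although Proposition \ref{prop_tame} proves it for the largest of them, the variety of all tame semigroups.
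\end{remark}

\section{LWF semigroups}

We now look for general reasons for a semigroup to be LWF. Regard a finite subset $K$ of a semigroup $S$ as an alphabet. For $k\in K$, let $L_k$ be the set of words with value $k$ which have a {\em parse tree}: a full binary bracketing in which every bracketed subword has its value in $K$. This is the idea behind the accurate and pre-accurate products of \cite{K24,K25}. Our new step is to enclose these sets in regular languages.

\begin{lemma}\label{lem_regular}
Suppose that for every finite $K\subseteq S$ and every $k\in K$ there is a regular language $R_k\supseteq L_k$ all of whose words have value $k$. Then $S$ is LWF. If $S$ is infinite and the languages $R_k$ are star-free, then $S$ is locally wrapped by finite aperiodic semigroups.
\end{lemma}
\begin{proof}
A finite semigroup wraps itself, so let $S$ be infinite. Given a finite $H$, put $K=H\cup H^2$ and choose $s\in S\setminus H$. Let $\eta:K^+\to D$ be a homomorphism to a finite semigroup recognising every $R_k$. In the star-free case $D$ can be chosen aperiodic, by Sch\"utzenberger's theorem \cite{Sch}. The languages $R_k$ are disjoint, so the sets $L_k\eta$ are disjoint. Let $d$ send $L_k\eta$ to $k$ and the rest of $D$ to $s$. Then $H\subseteq Dd$, and the multiplicative condition follows from $L_hL_{h'}\subseteq L_{hh'}$ for $h,h'\in H$.
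\end{proof}

Recall that $S$ is {\em stable} if $sx\J s$ implies $sx\R s$, and $xs\J s$ implies $xs\L s$.

\begin{theorem}\label{thm_lwf}
Every stable semigroup with finite $\HH$-classes is LWF.
\end{theorem}
\begin{proof}
Fix $K$. We construct the languages of Lemma \ref{lem_regular} by descending induction on the $\J$-order in $K$. Let $h\in K$, let $J$ be its $\J$-class, and let $U$ be the set of elements of $K$ strictly above $J$. Assume that $R_u$ has been constructed for all $u\in U$.

Take $w\in L_h$ with a parse tree. Every node has its value in $U$ or in $K\cap J$. Collapse to a leaf each maximal subtree with value in $U$, and then each node whose two children have values in $U$. The new leaves spell a word $w'$. In its tree, every internal node has its value in $J$ and has a child with value in $J$. The word $w$ arises from $w'$ under the substitution
\[
u\mapsto R_u\quad(u\in U),\qquad z\mapsto\{z\}\cup\bigcup_{u,u'\in U,\ uu'=z}R_uR_{u'}\quad(z\in K\cap J).
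\]
Substituting regular languages for letters preserves regularity, and this substitution preserves values. So it suffices to enclose all the words $w'$ in a regular language of words with value $h$. Note that every factor of $w'$ containing a letter from $J$ has its value in $J$.

Call a word $pzq$, with $z\in K\cap J$ and $p,q\in U^*$, a {\em block} if
\begin{itemize}
\item $p'z$ is $\R$-related to an element of $K$ for every suffix $p'$ of $p$;
\item $zq'$ is $\L$-related to an element of $K$ for every prefix $q'$ of $q$.
\end{itemize}
Every node with value in $J$ spells a product of blocks, by induction on the tree. This is clear for leaves and for nodes with both children in $J$. Suppose that the left child is a letter $u\in U$ and the right child begins with the block $pzq$. By stability, $upz$ is $\R$-related to the value of the node, which lies in $K$. So $upzq$ is again a block. The remaining case is dual.

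Let $Z$ be the set of elements of $J$ which are $\R$-related to some element of $K$ and $\L$-related to some element of $K$. It is a union of at most $|K|^2$ $\HH$-classes, so it is finite. Write $w'=w_1\cdots w_m$ as a product of blocks. For each block $pzq$, stability gives $p'z\L z$ and $pz\R pzq'\L zq'$. It also gives $w_1\R w_1\cdots w_i\L w_i$. So all the words $p'z$, $pzq'$ and $w_1\cdots w_i$ have values in $Z$.

For $s\in Z$, define three languages of words with value $s$:
\begin{itemize}
\item $A_s$ consists of those in $Z^+$ whose non-empty prefixes have values in $Z$;
\item $B_s$ consists of those in $ZU^*$ whose non-empty prefixes have values in $Z$;
\item $C_s$ consists of those in $U^*(K\cap J)$ whose non-empty suffixes have values in $Z$.
\end{itemize}
These are regular, since a finite automaton reading from the appropriate end can store the current value. Start with $A_h$, substitute $B_s$ for each letter $s$, and then substitute $C_s$ for each letter $s\in Z$. The result is a regular language of words with value $h$ which contains every $w'$.
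\end{proof}

Neither hypothesis can be dropped. The bicyclic monoid has trivial $\HH$-classes and is not LWF, while a non-LEF group is stable and not LWF; both facts about LWF are proved in \cite{K24}. For regular semigroups we obtain an exact criterion.

\begin{corollary}
A regular semigroup whose maximal subgroups are finite is LWF if and only if it has no bicyclic subsemigroup.
\end{corollary}
\begin{proof}
Being LWF passes to infinite subsemigroups: keep the values of $d$ which lie in $H\cup H^2$, and replace the others by an element of the subsemigroup outside $H$. This proves necessity. If there is no bicyclic subsemigroup, every principal factor is completely simple or completely $0$-simple \cite[Theorem 2.54]{CP}, so the semigroup is stable. Each $\HH$-class is in bijection with a maximal subgroup, so Theorem \ref{thm_lwf} applies.
\end{proof}

Theorem \ref{thm_lwf} covers all $\J$-trivial semigroups, including the non-LEF ones of \cite{K25}. For them the wrapping semigroups can be taken without non-trivial subgroups.

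\begin{proposition}\label{prop_jtriv}
Every $\J$-trivial semigroup is locally wrapped by finite aperiodic semigroups.
\end{proposition}
\begin{proof}
A finite $\J$-trivial semigroup is aperiodic, so assume that the semigroup is infinite. For $h\in K$ put $X=\{x\in K\mid xh=h\}$ and $X'=\{x\in K\mid hx=h\}$. Define, by descending induction on the $\J$-order,
\[
R_h=X^*\Bigl(\{h\}\cup\bigcup_{k,k'\in K\setminus\{h\},\ kk'=h}R_kR_{k'}\Bigr)X'^*.
\]
This language is star-free, and its words have value $h$. Given $w\in L_h$, descend its parse tree through nodes with value $h$ as far as possible. We stop at a leaf or at a node whose two children lie strictly above $h$. Each subword $x_1\cdots x_r$ split off on the left satisfies $x_1\cdots x_rh=h$. By $\J$-triviality, $x_r,\ldots,x_1$ in turn belong to $X$. The right side is dual. Hence $w\in R_h$, and Lemma \ref{lem_regular} applies.
\end{proof}

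We end by showing that ``aperiodic'' cannot be replaced by ``$\J$-trivial'', even for residually finite semigroups. The same example gives a short proof of the result of \cite{K25} that a $\J$-trivial LEF semigroup need not be locally embeddable into finite $\J$-trivial ones.

\begin{example}
Extend the free semigroup $\{a,b\}^+$ by elements $c,c_a,c_b,0$. For a word $w$ with last letter $x$, put $wc=c_x$, $wc_a=c_a$ and $wc_b=c_b$, and let all other new products be $0$. This semigroup is $\J$-trivial. It is residually finite, since identifying the words of length greater than $n$ with the same last letter gives a finite quotient.

Suppose that a finite $\J$-trivial semigroup wraps $\{a,b,c,c_a,c_b\}$, and let $a',b',c'$ be pre-images of $a,b,c$. An idempotent power $\varepsilon$ of $a'b'$ satisfies $\varepsilon a'=\varepsilon=\varepsilon b'$, so $\varepsilon a'c'=\varepsilon b'c'$. Evaluating from right to left, the first product is mapped to $c_a$ and the second to $c_b$, a contradiction. An approximating pair for $H\cup H^2$ yields a wrapping of $H$ by the same finite semigroup \cite{K24}, so local embedding into finite $\J$-trivial semigroups fails as well.
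\end{example}

\end{document}
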